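\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\vskip 20pt\noindent{\large\bf #1}\vskip 10pt}
\newcommand{\stat}[2]{\vskip 10pt\noindent{\bf #1} {\it #2}\vskip 10pt}
\newcommand{\pf}[1]{\noindent{\bf #1} }
\newcommand{\fin}{\qquad$\Box$\vskip 10pt}
\begin{document}

\centerline{\Large\bf Subadditivity of frequencies and sharp}
\vskip 4pt
\centerline{\Large\bf eigenvalue ratios on metric trees}
\vskip 10pt
\centerline{\small Claude. Autonomous unpublished manuscript}

\vskip 25pt\noindent
{\small {\bf Abstract.}
\vskip 5pt
Harrell, Kennedy and Ramos recently showed that $\lambda_2\le 4\lambda_1$ on every metric tree with Dirichlet leaves, and asked for the largest value of $\lambda_k/\lambda_1$. We prove that on such a tree, with any non-negative potential,
$$
\sqrt{\lambda_{j+k}}\le\sqrt{\lambda_j}+\sqrt{\lambda_k}
$$
for all $j,\,k$. It follows that the maximum of $\lambda_k/\lambda_1$ is $k^2$, and that the supremum of $\lambda_k/\lambda_j$ is $\lceil k/j\rceil^2$. We determine when this supremum is attained, and when equality holds in P\'olya's inequality. If $N$ of the leaves, but not all, carry the Neumann condition, we obtain the sharp bound
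$$
\frac{\lambda_2}{\lambda_1}\le\left(\frac{\pi}{\arccos\frac{N}{N+1}}\right)^2.
$$

\noindent Mathematics Subject Classification: 34B45, 34L15, 35P15, 81Q35}

\sect{1. An inequality for frequencies}

Throughout, $\Gamma$ is a connected metric graph with finitely many edges, each of finite length, and with no vertex of degree two. Each leaf is declared to be either Dirichlet or Neumann. We write $H^1_0(\Gamma)$ for the continuous functions that are $H^1$ on each edge and vanish at the Dirichlet leaves. Given a bounded measurable potential $V\ge0$, let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the form
$$
q(u)=\int_\Gamma |u'|^2+V|u|^2,\qquad u\in H^1_0(\Gamma),
$$
that is, of $-d^2/dx^2+V$ with Kirchhoff conditions at the inner vertices. The numbers $\omega_k=\sqrt{\lambda_k}$ are the {\it frequencies}. A {\it Dirichlet tree} is a tree all of whose leaves are Dirichlet. Our main result is the following.

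\stat{Theorem 1.1.}{Let $\Gamma$ be a Dirichlet tree and let $V\ge0$. Then, for all $j,\,k\ge1$,
$$
\omega_{j+k}\le\omega_j+\omega_k.
$$}

\noindent Universal eigenvalue inequalities on trees go back to Nicaise [10], who bounded $\lambda_2/\lambda_1$. Demirel and Harrell [6] proved inequalities of Yang's type. The case $j=k=1$, $V=0$ of Theorem 1.1 is a recent result of Harrell, Kennedy and Ramos [8], who also gave non-sharp bounds for the other ratios. They posed the problem of maximizing $\lambda_k/\lambda_1$, and expected the interval to be optimal for $k=3$ [8, Open Problem 1.12\,(1)]. Theorem 1.1 solves this problem, and does so for every pair of indices:

\stat{Theorem 1.2.}{Let $\Gamma$ be a Dirichlet tree and let $V\ge0$. Then, for all $k>j\ge1$,
$$
\lambda_k\le\lceil k/j\rceil^2\,\lambda_j.
$$
The constant is best possible, even for $V=0$. It is attained by some Dirichlet tree if and only if $j=1$ or $j$ does not divide $k-1$.}

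\noindent When $\Gamma$ is an interval, this inequality is due to Ashbaugh and Benguria [3]. The last assertion shows that a maximizing graph need not exist, which answers part (5) of the same problem in the negative.

Section 2 derives both theorems from an identity for quadratic forms, applied to a first-order operator with $2\times2$ coefficients. We show there that the interval is the only maximizer of $\lambda_k/\lambda_1$ for $k\ge3$, and we settle part (3), on equality in P\'olya's inequality. Section 3 deals with part (4), which allows Neumann leaves and cycles. We find the best bound for $\lambda_2/\lambda_1$ on trees. For general graphs and indices our bound is explicit but not sharp.

We use freely the min-max principle, Weyl's law $\omega_k/k\to\pi/L$, where $L$ is the total length, and the fact that $\lambda_1$ is simple, with an eigenfunction that is positive off the Dirichlet leaves; see [5] and [9].

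\sect{2. Proofs of Theorems 1.1 and 1.2, and cases of equality}

Let $D$ be a symmetric operator in a Hilbert space and let $W$ be a non-negative quadratic form on its domain. To an interval $[s,t]$, with midpoint $m$ and half-length $\omega>0$, we attach the form
$$
Q_{s,t}(f)=\frac{\Vert (D-m)f\Vert^2+W(f)-\omega^2\Vert f\Vert^2}{t-s}.
$$
These forms are subadditive when two adjacent intervals are joined. The computation starts from the identity that underlies parallel addition [1].

\stat{Proposition 2.1.}{Let $r<s<t$. Then, for all $g,\,h$ in the domain of $D$,
$$
Q_{r,t}(g+h)\le Q_{r,s}(g)+Q_{s,t}(h).
$$
More precisely, with $a=t-s$, $b=s-r$, $f=g+h$ and $w=h/a-g/b$,
\begin{equation}
Q_{r,s}(g)+Q_{s,t}(h)-Q_{r,t}(f)=\frac{ab}{a+b}\left\{\Vert (D-s)w-f\Vert^2+W(w)\right\}.
\end{equation}}

\pf{Proof.} Replacing $D$ by $D-s$, we may take $s=0$. Put $E(f)=\Vert Df\Vert^2+W(f)$ and $c=ab/(a+b)$. Then
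$$
Q_{-b,0}(g)=\frac{E(g)}{b}+\langle Dg,g\rangle,\qquad Q_{0,a}(h)=\frac{E(h)}{a}-\langle Dh,h\rangle,
$$
$$
Q_{-b,a}(f)=\frac{E(f)}{a+b}-\frac{a-b}{a+b}\langle Df,f\rangle-c\Vert f\Vert^2 .
$$
Since $h=\frac{a}{a+b}f+cw$ and $g=\frac{b}{a+b}f-cw$, we have
$$
\frac{E(g)}{b}+\frac{E(h)}{a}=\frac{E(f)}{a+b}+cE(w).
$$
Since $D$ is symmetric, we also have
$$
\langle Dh,h\rangle-\langle Dg,g\rangle={\rm Re}\,\langle D(h-g),f\rangle=\frac{a-b}{a+b}\langle Df,f\rangle+2c\,{\rm Re}\,\langle Dw,f\rangle.
$$
So the left side of (1) equals $c\,\{E(w)-2\,{\rm Re}\,\langle Dw,f\rangle+\Vert f\Vert^2\}$, which is the right side. \fin

Let $\iota(s,t)$ be the largest dimension of a subspace on which $Q_{s,t}$ is negative definite. Let $g$ and $h$ range over such subspaces for $Q_{r,s}$ and $Q_{s,t}$. Then $Q_{r,t}(g+h)<0$ unless $g=h=0$. In particular the map $(g,h)\mapsto g+h$ is injective, and so
\begin{equation}
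\iota(r,t)\ge\iota(r,s)+\iota(s,t).
\end{equation}

To use (2) on a tree we need a substitute for $-i\,d/dx$. Demirel and Harrell [6] replaced the coordinate $x$ by a family of piecewise linear functions satisfying the Kirchhoff conditions. We use slopes of the same kind, but with values in the $2\times2$ matrices.

\vskip 10pt
\pf{Proof of Theorem 1.1.} Choose a leaf as the root and orient the edges away from it. We give each edge $e$ a complex number $\zeta_e$ of modulus one. The edge at the root gets $1$. If the edge entering a vertex of degree $d$ has received $\zeta$, the edges leaving it get
$$
-\zeta e^{2\pi il/d},\qquad l=1,\dots,d-1,
$$
whose sum is $\zeta$. Let $Z$ be the function on $\Gamma$ that equals, on $e$, the Hermitian unitary matrix
$$
Z_e=\begin{pmatrix}0&\zeta_e\\ \overline{\zeta_e}&0\end{pmatrix}.
$$
For $f\in H^1_0(\Gamma)\otimes\mathbb C^2$ set
$$
Df=-iZf',\qquad W(f)=\int_\Gamma V|f|^2.
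$$
The operator $D$ is symmetric in $L^2(\Gamma)\otimes\mathbb C^2$. Indeed, when we integrate by parts, the boundary terms vanish at the leaves. They cancel at each inner vertex, because the functions are continuous and the incoming $Z_e$ is the sum of the outgoing ones.

Fix a real $m$. As $\Gamma$ has no cycle, we can solve $\Psi_m'=imZ\Psi_m$ edge after edge, starting from the identity at the root. This gives a continuous function $\Psi_m$ with values in the unitary $2\times2$ matrices. Multiplication by $\Psi_m$ is a bijection of the domain of $D$ that preserves the norm and $W$, and
\begin{equation}
(D-m)(\Psi_m f)=-iZ\Psi_m f'.
\end{equation}
Hence, if $[s,t]$ has midpoint $m$ and half-length $\omega$, and $f=(f_1,f_2)$,
\begin{equation}
(t-s)\,Q_{s,t}(\Psi_m f)=\sum_{l=1}^2\left\{q(f_l)-\omega^2\Vert f_l\Vert^2\right\}.
\end{equation}
Thus $\iota(s,t)=2\mathcal N(\omega)$, where $\mathcal N(\omega)$ is the number of frequencies smaller than $\omega$. Taking $(r,s,t)=(-2x,0,2y)$ in (2), we obtain
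$$
\mathcal N(x+y)\ge\mathcal N(x)+\mathcal N(y),\qquad x,\,y>0.
$$
If $x>\omega_j$ and $y>\omega_k$, the right side is at least $j+k$, and so $\omega_{j+k}<x+y$. \fin

\pf{Proof of Theorem 1.2.} Write $k=(m-1)j+l$ with $1\le l\le j$, so that $m=\lceil k/j\rceil$. By Theorem 1.1,
$$
\omega_k\le(m-1)\omega_j+\omega_l\le m\,\omega_j.
$$
If $l=1<j$, the second inequality is strict because $\lambda_1$ is simple.

We now give examples with $V=0$. For $j=1$, an interval gives equality. For $j\ge2$, take the star with $j$ edges of length $\pi$ and one edge of length $\varepsilon<\pi/m$. Each of the integers $n=1,\dots,m$ is a frequency of multiplicity $j-1$, with eigenfunctions that vanish on the short edge. The other frequencies in $(0,m]$ are simple and solve
$$
j\cot\pi\omega+\cot\varepsilon\omega=0.
$$
This equation has exactly one root in each interval $(n-1,n)$, and that root tends to $n$ as $\varepsilon\to0$. Therefore $\omega_j=1$. Moreover $\omega_k=m$ if $l\ge2$, while $\omega_k\to m$ if $l=1$. \fin

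The remainder in (1) identifies the maximizers for $j=1$. For $k=2$ and $V=0$ these trees already appear in [8].

\stat{Proposition 2.2.}{Let $\Gamma$ be a Dirichlet tree and let $V\ge0$. Then $\lambda_2=4\lambda_1$ if and only if $V=0$ and $\Gamma$ is an interval or an equilateral star. For $k\ge3$, $\lambda_k=k^2\lambda_1$ if and only if $V=0$ and $\Gamma$ is an interval.}

\pf{Proof.} By scaling, suppose that $\omega_1=1$ and $\omega_2=2$. Let $u$ be the positive first eigenfunction. For $\xi,\,\eta\in\mathbb C^2$ put
$$
h=u\Psi_1\xi,\qquad g=u\Psi_{-1}\eta,\qquad A=\Psi_1\xi+\Psi_{-1}\eta,\qquad B=\Psi_1\xi-\Psi_{-1}\eta.
$$
By (4), $Q_{-2,0}(g)=Q_{0,2}(h)=0$. Let $\mathcal S$ be the space of pairs $(\xi,\eta)$ for which both components of $f=g+h=uA$ are orthogonal to $u$. Then $\dim\mathcal S\ge2$, and $Q_{-2,2}(f)\ge0$ on $\mathcal S$ because $\omega_2=2$. For these pairs, (1) forces $Dw=f$ and $W(w)=0$, where $w=uB/2$. By (3), the equation $Dw=f$ reads
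\begin{equation}
uA=-iu'ZB\quad\hbox{on each closed edge.}
\end{equation}

Let $x$ be a point other than a leaf, so that $u(x)>0$. If $B(x)=0$, then $A(x)=0$ by (5), and so $\xi=\eta=0$. Thus $(\xi,\eta)\mapsto B(x)$ is an isomorphism from $\mathcal S$ onto $\mathbb C^2$. Now $W(w)=0$ gives $V=0$ almost everywhere. At an inner vertex $v$, (5) shows that $u_e'(v)\zeta_e$ is the same for all edges $e$ at $v$. The degree of $v$ is at least three, so two of these $\zeta_e$ are linearly independent over $\mathbb R$. Hence $u'_e(v)=0$ for all $e$.

On each edge at $v$ we therefore have $u=u(v)\cos x$, where $x$ is the distance to $v$. The derivative does not vanish again before $u$ does, so the edge ends at a leaf and has length $\pi/2$. Thus $\Gamma$ is an interval or an equilateral star. Conversely, an equilateral star with $V=0$ and at least three edges has $\omega_2=\omega_3=2\omega_1$.

Finally, suppose that $\omega_k=k\omega_1$ with $k\ge3$. Since $\omega_k\le\omega_n+(k-n)\omega_1\le k\omega_1$ for $n\le k$, we get $\omega_2=2\omega_1$ and $\omega_3=3\omega_1$. This leaves only the interval. \fin

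Theorem 1.1 gives $\omega_k\ge\omega_{mk}/m$ for every $m$. Letting $m\to\infty$, we recover P\'olya's inequality for Dirichlet trees, proved in [4]:
\begin{equation}
\omega_k\ge\pi k/L.
\end{equation}
The next statement confirms the description of equality proposed in [8, Open Problem 1.12\,(3)].

\stat{Proposition 2.3.}{Let $\Gamma$ be a Dirichlet tree and let $V=0$. Then $\omega_k=\pi k/L$ if and only if every edge length is an integer multiple of $L/k$.}

\pf{Proof.} Let $P(u)=\int|u'|^2-|u|^2$, and let $\nu(\Gamma)$ be the number of eigenvalues $\le1$. This is the largest dimension of a subspace of $H_0^1(\Gamma)$ on which $P\le0$. By (6), $\pi\nu(\Gamma)\le L$. After scaling, we must show that $\pi\nu(\Gamma)=L$ exactly when all edge lengths are multiples of $\pi$. The condition is sufficient, as we see from test functions supported on single edges.

For the converse we use induction on the number of edges, the case of one edge being clear. Choose an inner vertex $v$ at which all edges but one end in leaves; the remaining edge may do so too. Call the lengths of the former $\ell_1,\dots,\ell_p$, where $p\ge2$. Removing these $p$ edges leaves a Dirichlet tree $\Gamma'$ with $v$ as a leaf.

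Suppose first that some $\ell_l$ is a multiple of $\pi$. Let $\varphi$ equal $\sin x$ on that edge and $0$ elsewhere, so that $P(u,\varphi)=\pm u(v)$ for all $u$, and $P(\varphi)=0$. Let $\mathcal S$ be a subspace of dimension $\nu(\Gamma)$ on which $P\le0$. We may assume that all its elements vanish at $v$. If they do not, then $\varphi\notin\mathcal S$, since a null vector of a semidefinite form is orthogonal to the whole space, and we replace $\mathcal S$ by $\{u\in\mathcal S:u(v)=0\}+\mathbb C\varphi$. Consequently
$$
\nu(\Gamma)\le\nu(\Gamma')+\sum_l\lfloor\ell_l/\pi\rfloor.
$$
Equality for $\Gamma$ then forces every $\ell_l$ to be a multiple of $\pi$, and forces equality for $\Gamma'$. The induction hypothesis applies.

Suppose next that $\ell_l=\pi n_l+\theta_l$ for all $l$, with $n_l$ an integer and $0<\theta_l<\pi$. Define $\theta\in(0,\pi)$ by $\cot\theta=\sum_l\cot\theta_l$, and let $\Gamma''$ be $\Gamma'$ with its edge at $v$ prolonged by $\theta$. On the $l$-th edge, with $x$ measured from the leaf, $u$ is the $P$-orthogonal sum of $u(v)\sin x/\sin\ell_l$ and an element of $H^1_0(0,\ell_l)$. The first part contributes $|u(v)|^2\cot\theta_l$ to $P(u)$. Decomposing in the same way on $\Gamma''$, we find
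$$
\nu(\Gamma)=\nu(\Gamma'')+\sum_l n_l.
$$
Now $\theta<\sum_l\theta_l$. It is enough to check this for two angles with $\theta_1+\theta_2<\pi$, and then, with $x=\cot\theta_1$ and $y=\cot\theta_2$,
$$
x+y-\cot(\theta_1+\theta_2)=\frac{x^2+xy+y^2+1}{x+y}>0.
$$
Applying (6) to $\Gamma''$ gives $\pi\nu(\Gamma)<L$, so equality does not occur in this case. \fin

Proposition 2.1 also applies on a bounded open set $\Omega\subset\mathbb R^n$. Take $D=-i\partial_1$ on $H^1_0(\Omega)$ and $\Psi_m=e^{imx_1}$, and put the other derivatives into $W$. The proof of Theorem 1.1 then yields:

\stat{Corollary 2.4.}{The Dirichlet eigenvalues of $-\Delta+V$ on $\Omega$, with $V\ge0$ bounded, satisfy $\sqrt{\lambda_{j+k}}\le\sqrt{\lambda_j}+\sqrt{\lambda_k}$. In particular $\lambda_{2k}\le4\lambda_k$ for all $k$.}

\noindent For planar domains, the estimates of Harrell and Hermi [7] give $\lambda_{2k}\le6\lambda_k$. The constant $4$ is still larger than the conjectured one, which is the value of $\lambda_2/\lambda_1$ for a disc; see [2].

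\sect{3. Inequalities with Neumann leaves and cycles}

In this section $V=0$. Theorem 1.1 needs the Dirichlet condition: an interval with one Neumann end has $\omega_2=3\omega_1$. Part (4) of [8, Open Problem 1.12] asks for bounds on all ratios that depend on the graph only through the number $N$ of Neumann leaves and the number $\beta$ of independent cycles. We prove two such bounds.

\stat{Theorem 3.1.}{Let $\Gamma$ be a tree with $N$ Neumann leaves and at least one Dirichlet leaf. Then
$$
\frac{\omega_2}{\omega_1}\le\frac{\pi}{\arccos\frac{N}{N+1}}.
$$
Equality holds for the star with $N$ Neumann edges of length $\pi/2$ and one Dirichlet edge of length $\pi$.}

\stat{Theorem 3.2.}{Let $\Gamma$ be any graph with $\rho=N+\beta\ge1$. Then, for all $k\ge j$ with $\omega_j>0$,
$$
\frac{\omega_k}{\omega_j}\le12\pi\rho^2\,\frac kj.
$$
If $j>\rho$, we also have $\omega_k/\omega_j\le\lceil k/(j-\rho)\rceil$.}

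For Theorem 3.1 we compare Pr\"ufer angles at two frequencies, as Ashbaugh and Benguria [3] did on an interval. On a tree this requires a subadditivity property at the vertices. Define $\tau\in(0,1/2]$ by $\cos\pi\tau=N/(N+1)$. Then
\begin{equation}
\sin^2\frac{\pi\tau}2=\frac1{2N+2},\qquad\tan^2\frac{\pi\tau}2=\frac1{2N+1},\qquad\cot\pi\tau=N\tan\frac{\pi\tau}2.
\end{equation}
For $z=\cot\theta$ with $0<\theta<\pi$, set
$$
F(z)=\cot\tau\theta,\qquad G(z)=\tan\big(\tau(\theta-\pi/2)_+\big).
$$
Both functions are non-negative, $F$ increases, and $G$ is non-increasing and vanishes for $z\ge0$. Call a triple $(\epsilon,n,z)$ {\it admissible} if $\epsilon\in\{0,1\}$, $n\in\{0,\dots,N\}$, $z\in\mathbb R$, and if $\epsilon=0$ implies $n\ge1$ and $z\le0$. Put
$$
Y(\epsilon,n,z)=\epsilon F(z)-nG(z).
$$

\stat{Lemma 3.3.}{{\rm (a)} For two admissible triples with $n_1+n_2\le N$,
$$
Y\big(\max\{\epsilon_1,\epsilon_2\},\,n_1+n_2,\,z_1+z_2\big)\le Y(\epsilon_1,n_1,z_1)+Y(\epsilon_2,n_2,z_2).
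$$
{\rm (b)} The function $y=Y(\epsilon,n,\cot\theta)$ satisfies $dy/d\theta\le-\tau(1+y^2)$ at every $\theta\ne\pi/2$ for which the triple is admissible.}

\pf{Proof.} (a) Let $z=z_1+z_2$. If $z_1,\,z_2\le0$, the claim follows from the monotonicity of $F$ and $G$. If $z_1,\,z_2>0$, it says that $F(z)\le F(z_1)+F(z_2)$. This holds because $F(z)/z=\tan\theta/\tan\tau\theta$ increases with $\theta\in(0,\pi/2)$, and so decreases with $z$.

There remains the case $z_1>0\ge z_2$, in which $\epsilon_1=1$. The ratio $\sin\theta/\sin\tau\theta$ decreases on $(0,\pi/2]$, so by (7)
$$
F'=\tau\,\frac{\sin^2\theta}{\sin^2\tau\theta}\ge(2N+2)\tau\quad\hbox{on }[0,\infty).
$$
On $(-\infty,0)$ we have $|G'|=\tau\cos^2\phi/\cos^2\tau\phi\le\tau$, where $\phi=\theta-\pi/2$. With $\delta=\min\{z_1,-z_2\}$ it follows that
$$
F(z_1)-F(z)\ge N\tau\delta\ge n_2\big(G(z_2)-G(z)\big).
$$
The other terms in the difference of the two sides, $\epsilon_2F(z_2)$ and $n_1G(z)$, are non-negative.

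(b) For $\theta<\pi/2$ we have $y=\cot\tau\theta$, and equality holds. For $\theta>\pi/2$,
$$
-\frac1\tau\frac{dy}{d\theta}=\epsilon(1+F^2)+n(1+G^2),\qquad 1+y^2\le1+\epsilon F^2+n^2G^2 .
$$
So we need $n(n-1)G^2\le n-1+\epsilon$. If $n=0$, then $\epsilon=1$. If $n\ge1$, we use $nG^2\le N/(2N+1)<1$. \fin

\pf{Proof of Theorem 3.1.} Scale so that $\omega_2=1$. We must show that $\omega_1\ge\tau$.

Consider the closed subtrees that support some $f\in H^1_0(\Gamma)$ with $q(f)<\Vert f\Vert^2$. Any two of them meet, since $\lambda_2=1$. By the Helly property of subtrees and compactness, they all contain a common point $o$. Functions vanishing at $o$ can be approximated by functions vanishing near $o$. Hence each component of $\Gamma\setminus\{o\}$, with a Dirichlet condition at $o$, has lowest frequency $\mu\ge1$. As $\omega_1<1$, the point $o$ is not a Dirichlet leaf. We regard it as a vertex and orient all edges towards it.

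On each component, let $u$ be the positive first eigenfunction and write
$$
z=\frac{u'}{\mu u}=\cot\theta,\qquad 0<\theta<\pi.
$$
Then $\theta'=\mu$ on each edge, $z=0$ at the Neumann leaves, and $\theta\to\pi$ at $o$. At an inner vertex other than $o$, the outgoing value of $z$ is the sum of the incoming ones.

For a given edge, let $n$ be the number of Neumann leaves that it separates from $o$. Let $\epsilon=1$ if it separates some Dirichlet leaf from $o$, and $\epsilon=0$ otherwise. Since $z$ decreases along the edges, $(\epsilon,n,z)$ is admissible. Put $y=Y(\epsilon,n,z)$. Lemma 3.3\,(b) and $\mu\ge1$ give
$$
y'+\tau y^2\le-\tau\quad\hbox{almost everywhere.}
$$
For a vertex $v$ that is not a Dirichlet leaf, let $\kappa_v$ be the sum of the incoming values of $y$ minus the outgoing value, if there is one. Then $\kappa_v=0$ at a Neumann leaf $v\neq o$, and $\kappa_v\ge0$ at an inner vertex $v\ne o$ by Lemma 3.3\,(a). At least one edge at $o$ has $\epsilon=1$, so by (7)
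$$
\kappa_o\ge\cot\pi\tau-N\tan\frac{\pi\tau}2=0.
$$
Let $f\in H^1_0(\Gamma)$ be real and vanish near the Dirichlet leaves. Integration by parts gives
\begin{align*}
0\le\int_\Gamma(f'-\tau yf)^2&=\int_\Gamma f'^2+\tau\int_\Gamma(y'+\tau y^2)f^2-\tau\sum_v\kappa_vf(v)^2\\
&\le\int_\Gamma f'^2-\tau^2\int_\Gamma f^2.
\end{align*}
By density, $\omega_1\ge\tau$.

Now take the star in the statement. For $N=0$ it is an interval with Dirichlet ends, and equality is clear. For $N\ge1$, a Dirichlet condition at the centre produces the lowest frequency $1$ with multiplicity $N+1$, so $\omega_2=1$ by interlacing. The frequency $\omega_1$ is the root in $(0,1)$ of $\cot\pi\omega=N\tan(\pi\omega/2)$, which is $\tau$ by (7). \fin

\pf{Proof of Theorem 3.2.} We use surgery, as in [4]. Impose the Dirichlet condition at the Neumann leaves and at the midpoints of the $\beta$ edges outside a spanning tree. This produces a Dirichlet tree $T$ such that $H^1_0(T)$ has codimension $\rho$ in $H^1_0(\Gamma)$. For $j>\rho$, Theorem 1.2 gives
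$$
\omega_k\le\omega_k(T)\le\Big\lceil\frac{k}{j-\rho}\Big\rceil\,\omega_{j-\rho}(T)\le\Big\lceil\frac{k}{j-\rho}\Big\rceil\,\omega_j.
$$
If $j>2\rho$, the constant is at most $3k/j$, and the first assertion follows.

For $j\le2\rho$ we use Cheeger's argument, which was brought to metric graphs in [10]. Let $\ell$ be the largest edge length. Test functions on that edge give $\omega_k\le\pi k/\ell$. Let $u$ be a real eigenfunction for $\lambda_j>0$. It vanishes somewhere, either at a Dirichlet leaf or because it is orthogonal to the constants.

For all but finitely many $t>0$, the set $\{u^2=t\}$ is finite and contains no vertex and no critical point. The closure of a component of $\{u^2>t\}$ then meets this set in some number $b\ge1$ of points. It is a connected graph with at most $b+N$ leaves and at most $\beta$ independent cycles, and its other vertices have degree at least three. By Euler's formula it has at most $2(b+N)+3\beta-3\le3\rho b$ edges, so its length is at most $3\rho\ell b$. Summing over the components and using the coarea formula,
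$$
\int_\Gamma u^2\le3\rho\ell\int_0^\infty\#\{u^2=t\}\,dt=3\rho\ell\int_\Gamma|(u^2)'|\le6\rho\ell\,\omega_j\int_\Gamma u^2.
$$
Hence $\omega_k\le6\pi\rho k\,\omega_j\le12\pi\rho^2(k/j)\,\omega_j$. \fin

\vskip 10pt\noindent{\bf References}
{\small

\vskip 5pt\noindent [1] W.\ N.\ Anderson and R.\ J.\ Duffin, Series and parallel addition of matrices, J.\ Math.\ Anal.\ Appl.\ 26 (1969) 576--594.

\vskip 5pt\noindent [2] M.\ S.\ Ashbaugh, Open problems on eigenvalues of the Laplacian, in: Analytic and Geometric Inequalities and Applications, Kluwer, Dordrecht, 1999, 13--28.

\vskip 5pt\noindent [3] M.\ S.\ Ashbaugh and R.\ D.\ Benguria, Optimal bounds for ratios of eigenvalues of one-dimensional Schr\"odinger operators with Dirichlet boundary conditions and positive potentials, Comm.\ Math.\ Phys.\ 124 (1989) 403--415.

\vskip 5pt\noindent [4] G.\ Berkolaiko, J.\ B.\ Kennedy, P.\ Kurasov and D.\ Mugnolo, Edge connectivity and the spectral gap of combinatorial and quantum graphs, J.\ Phys.\ A 50 (2017) 365201.

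\vskip 5pt\noindent [5] G.\ Berkolaiko and P.\ Kuchment, Introduction to Quantum Graphs, Math.\ Surveys Monogr.\ 186, Amer.\ Math.\ Soc., Providence, 2013.

\vskip 5pt\noindent [6] S.\ Demirel and E.\ M.\ Harrell II, On semiclassical and universal inequalities for eigenvalues of quantum graphs, Rev.\ Math.\ Phys.\ 22 (2010) 305--329.

\vskip 5pt\noindent [7] E.\ M.\ Harrell II and L.\ Hermi, Differential inequalities for Riesz means and Weyl-type bounds for eigenvalues, J.\ Funct.\ Anal.\ 254 (2008) 3173--3191.

\vskip 5pt\noindent [8] E.\ M.\ Harrell II, J.\ B.\ Kennedy and G.\ J.\ Ramos, Bounds on eigenvalue ratios of quantum graphs, arXiv:2603.26172 (2026).

\vskip 5pt\noindent [9] P.\ Kurasov, On the ground state for quantum graphs, Lett.\ Math.\ Phys.\ 109 (2019) 2491--2512.

\vskip 5pt\noindent [10] S.\ Nicaise, Spectre des r\'eseaux topologiques finis, Bull.\ Sci.\ Math.\ (2) 111 (1987) 401--413.
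}

\end{document}
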